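\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Limits on Decoherence and Relaxation of a Quantum Bit\\ under an Arbitrary Drive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damping of a quantum bit whose bias is modulated with an arbitrary periodic waveform is considered. We show that the generalized Bloch equations obey a second-moment sum rule which does not contain the driving field. For a class of spectra that includes $1/f$, Ohmic and zero-temperature dielectric noise, we find the exact infimum of the decay rate of Rabi oscillations. We also find the exact trade-off between relaxation and pure dephasing wherever dephasing is the slower process. The smallest relaxation rate is determined within a factor of two in general, and exactly for $1/f$ noise with strong dielectric loss. At a given small power the resonant sinusoid is shown to be asymptotically the best waveform. For classical $1/f$ noise a limit on the fidelity is proved to all orders in the coupling.
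\end{abstract}
\maketitle

\section{Introduction}

It has been known since the early days of magnetic resonance \cite{Redfield,Bloch} that a two-level system performing Rabi oscillations \cite{Rabi} does not relax at the same rate as a free one. In superconducting qubits this effect is now used both to measure the noise of the environment \cite{Ithier,Bylander} and to protect the qubit against it \cite{Didier,Huang,Mundada}.

For a qubit with tunnel splitting $\Delta$ and bias $\epsilon$, driven at the frequency $\omega_0=\sqrt{\Delta^2+\epsilon^2}$ by a force of amplitude $F\ll\omega_0$, the damping rates were calculated by Smirnov \cite{Smirnov} (see also Ref.~\cite{Geva}). In the rotating wave approximation they read
\begin{gather}
\Gamma_z=\frac{\Delta^2}{8\omega_0^2}\left[S(\omega_0+\Omega_R)+S(\omega_0-\Omega_R)\right]+\frac{\epsilon^2}{2\omega_0^2}S(\Omega_R),\nonumber\\
\Gamma_R=\frac12\Gamma_z+\Gamma_\varphi,\qquad \Gamma_\varphi=\frac{\Delta^2}{4\omega_0^2}S(\omega_0).\label{old}
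\end{gather}
Here $\Omega_R=F\Delta/\omega_0$ is the Rabi frequency, $S(\omega)$ is the symmetrized spectrum of bias fluctuations, and $\hbar=k_B=1$. The rate $\Gamma_R$, called $T_1^{-1}$ in Ref.~\cite{Smirnov}, describes the decay of Rabi oscillations. The rates $\Gamma_z$ and $\Gamma_\varphi$ describe relaxation and pure dephasing of the dressed states. Since $S(0)$ does not appear in Eq.~\eqref{old}, the drive suppresses decoherence caused by $1/f$ noise. These formulas do not tell us how far the suppression can go, or whether another waveform would do better.

The extension to any periodic drive is provided by the Floquet--Markov theory \cite{Grifoni,Hausinger}. The rates become sums over sidebands, whose weights generally have to be computed for each waveform. Huang {\it et al.} \cite{Huang} used this theory to locate dynamical sweet spots, at which the weight of the zero frequency vanishes. Recently Yang {\it et al.} \cite{Yang} asked what limits the coherence times when the waveform is left free. They approximated the optimal trade-off between relaxation and dephasing (the Pareto front) by a numerical search over several harmonics. They also proved that in their noise model the relaxation rate at a sweet spot cannot be arbitrarily small. To our knowledge, neither the front nor the smallest value of $\Gamma_R$ has been found analytically. For the related model of pure dephasing there are a variational equation for the best modulation of given energy \cite{Gordon} and a bound for sequences of $\pi$ pulses with a minimal spacing \cite{Khodjasteh}.

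In the present paper the damping rates are minimized over all waveforms, with no rotating wave approximation for the drive. The main results are the exact limits \eqref{front} and \eqref{limit}. We start from the fact that the operator coupled to the bath moves on the Bloch sphere with the constant speed $\Delta$. This geometric property was used by Zhuang {\it et al.} \cite{Zhuang} to design Landau--Zener sweeps. Here it is turned into lower bounds on the rates and into waveforms that approach them.

The sum rules are derived in Sec.~II, and the minimal rates in Sec.~III. In Sec.~IV we restrict the power of the drive and show that the low-frequency term of Eq.~\eqref{old} is then the best possible. Section~V goes beyond weak coupling. In Sec.~VI the results are applied to the fluxonium noise model of Refs.~\cite{Huang,Yang}.

\section{Generalized Bloch equations and sum rules}

We consider the Hamiltonian
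\begin{equation}
H=\frac{\Delta}{2}\sigma_x+\frac{\epsilon+f(t)}{2}\sigma_z-\frac12\sigma_zQ,\label{H}
\end{equation}
where $\Delta>0$ and $f(t)$ is piecewise continuous with period $\tau$. The bath variable $Q$ has the symmetrized correlation function $M(t)$, whose Fourier transform is $S(\omega)$. Equation \eqref{old} corresponds to $f=-2F\cos\omega_0t$.

Without the bath the Bloch vector precesses about ${\bf h}=(\Delta,0,\epsilon+f)$. Let $R(t)$ be the resulting rotation, and let ${\bf n}_x,{\bf n}_y,{\bf n}$ be the rows of its matrix, so that $\sigma_z(t)={\bf n}(t)\cdot\boldsymbol\sigma$. These orthonormal vectors obey
\begin{equation}
\dot{\bf n}=\Delta{\bf n}_y,\qquad \dot{\bf n}_y=-\Delta{\bf n}+(\epsilon+f){\bf n}_x,\qquad \dot{\bf n}_x=-(\epsilon+f){\bf n}_y.\label{frame}
\end{equation}
We direct axis 3 along the axis of $R(\tau)$ and denote a rotation about it by $R_3$. Since $R(t+\tau)=R(t)R(\tau)$, we have
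\begin{equation}
|{\bf n}|=1,\qquad|\dot{\bf n}|=\Delta,\qquad{\bf n}(t+\tau)=R_3(\Phi){\bf n}(t)\label{curve}
\end{equation}
for some angle $\Phi$. Conversely, every curve with the properties \eqref{curve}, a continuous tangent and a piecewise continuous curvature is produced, up to a fixed rotation, by a periodic bias. Indeed, Eqs.~\eqref{frame} then hold with ${\bf n}_y=\dot{\bf n}/\Delta$, ${\bf n}_x={\bf n}_y\times{\bf n}$ and $\epsilon+f=\dot{\bf n}_y\cdot{\bf n}_x$. We call such curves admissible. Their components have the expansions
\begin{equation}
w=n_1+in_2=\sum_kw_ke^{i\omega_kt},\qquad \zeta=n_3=\sum_k\zeta_ke^{i\omega'_kt},
\end{equation}
with $\omega_k=(\Phi+2\pi k)/\tau$ and $\omega'_k=2\pi k/\tau$.

In the Bloch--Redfield approximation the Bloch vector ${\bf P}$ in the interaction picture satisfies
\begin{equation}
\dot{\bf P}=\int_0^\infty dt'\,M(t')\,{\bf n}(t)\times[{\bf n}(t-t')\times{\bf P}(t)]+{\bf v}(t).\label{BR}
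\end{equation}
The term ${\bf v}$ comes from the response of the bath and does not depend on ${\bf P}$. We assume that $\Phi$ is not a multiple of $\pi$ and average the coefficients over $t$. Time averages will be denoted by a bar. The averages of $w(t)w(t-t')$ and $w(t)\zeta(t-t')$ vanish. Therefore $P_3$ relaxes with a rate $\Gamma_z$, and $P_1,P_2$ decay with a rate $\Gamma_R$, where
\begin{equation}
\Gamma_z=\frac12\sum_k|w_k|^2S(\omega_k),\qquad
\Gamma_\varphi=\frac12\sum_k|\zeta_k|^2S(\omega'_k),\qquad
\Gamma_R=\frac12\Gamma_z+\Gamma_\varphi.\label{rates}
\end{equation}
These are the usual Floquet--Markov rates \cite{Grifoni,Huang}. The value $S(0)$ is understood as a limit and may be infinite, and a line of zero weight contributes nothing. A sweet spot is defined by $\zeta_0=0$.

Applying Parseval's identity to the first two equalities in Eq.~\eqref{curve}, we obtain
\begin{equation}
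\sum_k\left(|w_k|^2+|\zeta_k|^2\right)=1,\qquad
\sum_k\left(\omega_k^2|w_k|^2+\omega_k'^{\,2}|\zeta_k|^2\right)=\Delta^2.\label{sum}
\end{equation}
The first rule is the known normalization of the weights \cite{Yang}. The second says that the root-mean-square frequency at which the qubit probes the bath is $\Delta$, whatever the amplitude, frequency and shape of the drive. Hence, for constants $a,b$ of either sign,
\begin{equation}
S(\omega)\ge a+b\omega^2\ \text{ for all }\omega
\quad\Longrightarrow\quad
2\Gamma_R\ge\Gamma_z+\Gamma_\varphi\ge\frac12(a+b\Delta^2).\label{parab}
\end{equation}

One more relation involves $w$ alone. The columns of $R$ are unit vectors, so $\zeta^2+\dot\zeta^2/\Delta^2\le1$. It follows that $|\dot w|^2=\Delta^2-\dot\zeta^2\ge\Delta^2(1-|w|^2)$, or
\begin{equation}
\sum_k(\Delta^2+\omega_k^2)|w_k|^2\ge\Delta^2.\label{sumw}
\end{equation}

\section{Minimal damping rates of the driven qubit}

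We write the spectrum as
\begin{equation}
S(\omega)=S_0(\omega)+B\omega^2,\qquad B\ge0,\label{class}
\end{equation}
where $S_0\ge0$ is even, continuous for $\omega\ne0$, and $S_0/\omega^2\to0$ at infinity. The term $B\omega^2$ describes dielectric loss. We also introduce
\begin{equation}
\Gamma(\nu)=\frac12\left[S_0(\nu)+B\Delta^2\right],\qquad \Gamma_*=\inf_{0<\nu\le\Delta}\Gamma(\nu).
\end{equation}

Let us first find which rates can be approached. Consider a sequence of admissible curves with $\zeta_0=0$, a common angle $\Phi$, and periods tending to $\tau$. Suppose that they converge to a curve ${\bf m}(t)$, uniformly on bounded intervals, and that $\overline{\dot\zeta^2}\to q$. Each Fourier line converges, and no line of nonzero weight approaches zero frequency. By Eq.~\eqref{sum}, the lines above a frequency $W$ contribute at most $\Delta^2\sup_{\omega>W}S_0(\omega)/\omega^2$ to the sums containing $S_0$. This bound is uniform along the sequence and vanishes as $W\to\infty$. Consequently,
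\begin{equation}
\Gamma_z\to\Gamma_z^0+\frac B2(\Delta^2-q),\qquad \Gamma_\varphi\to\Gamma_\varphi^0+\frac B2q,\label{conv}
\end{equation}
where $\Gamma^0_z$ and $\Gamma^0_\varphi$ are the sums \eqref{rates} for the curve ${\bf m}$ and the spectrum $S_0$.

The limiting curve may be slower than $\Delta$, because the excess length can be hidden in small corrugations, as in the construction of Nash \cite{Nash}. We take
\begin{equation}
{\bf m}(t)=R_3(\eta t)\,(\cos\nu t,\ \cos\vartheta\sin\nu t,\ \sin\vartheta\sin\nu t),
\end{equation}
with $0<\nu<\Delta$, $0<\eta<\min(\nu,\Delta-\nu)$ and $\eta/\nu$ irrational. Its speed is positive and less than $\Delta$, and its lines are at $\eta\pm\nu$ and $\pm\nu$. With $\tau=2\pi/\nu$ and $\Phi=\eta\tau$ it has the symmetry
\begin{equation}
{\bf m}(t+\tau/2)=-R_3(\Phi/2){\bf m}(t).\label{sym}
\end{equation}

We divide half a period into many short equal intervals. In each of them we let ${\bf n}$ run along the track of ${\bf m}$ with speed $\Delta$, first forward and then backward, so that it meets ${\bf m}$ at the end of the interval. At every corner we insert a small loop which leaves in the incoming direction and returns in the outgoing one. The total length of the loops can be made arbitrarily small. Physically, each reversal is a short $\pi$ pulse of the bias. Finally, we continue the curve by the rule \eqref{sym}, with the half-period lengthened by the loops. The result is admissible and has $\zeta_0=0$.

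As the intervals shrink, Eq.~\eqref{conv} applies with $q=\Delta^2\,\overline{\dot m_3^2/|\dot{\bf m}|^2}$. Letting then $\eta\to0$, we get $q=\frac12\Delta^2\sin^2\vartheta$ and the limiting rates
\begin{equation}
\Gamma_z+\Gamma_\varphi=\Gamma(\nu),\qquad\Gamma_\varphi=\frac12\Gamma(\nu)\sin^2\vartheta.\label{fam1}
\end{equation}

A second family is obtained at $\vartheta=0$, when ${\bf m}$ follows the equator. In a fraction $\kappa$ of the intervals we let ${\bf n}$ make a sideways excursion along two equal sides of a small triangle. There $\dot\zeta^2\to\Delta^2-(\nu+\eta)^2$, and the same limits give
\begin{equation}
\Gamma_z+\Gamma_\varphi=\Gamma(\nu),\qquad\Gamma_\varphi=\frac\kappa2B(\Delta^2-\nu^2),\qquad0\le\kappa\le1.\label{fam2}
\end{equation}
Both families extend to $\nu=\Delta$ by continuity.

These waveforms have zero mean bias, but this is not essential. Since $\zeta$ takes both signs, for every small radius there is a circle tangent to the curve with its center on the equator. Inserting $j$ turns around it once in $N$ periods preserves $\zeta_0=0$. As the radius goes to zero the rates return to their previous values, by Eq.~\eqref{conv}, while each turn adds $\pm2\pi$ to the time integral of the bias. The mean bias tends to $\pm2\pi j/N\tau$, which can be as close as we wish to any given value.

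We now show that nothing better is possible if $S_0$ is convex for $\omega>0$, either as a function of $\omega$ or as a function of $\omega^2$. The first case includes any sum of power laws $|\omega|^{-\beta}$ with $\beta\ge0$ and of Ohmic noise $\omega\coth(\omega/2T)$ at any temperature. The second includes any sum of such power laws and of Lorentzians centered at zero.

In the second case a supporting line in the variable $\omega^2$ at $\omega=\Delta$ gives a parabola for Eq.~\eqref{parab}, with $a+b\Delta^2=S(\Delta)\ge2\Gamma_*$. In the first case let $d$ be the slope of a supporting line of $S_0(\omega)$ at $\omega=\Delta$. If $d<0$, then
\[
S_0(\omega)\ge S_0(\Delta)+d\,(|\omega|-\Delta)\ge S_0(\Delta)+\frac{d}{2\Delta}(\omega^2-\Delta^2),
\]
and again $a+b\Delta^2=S(\Delta)$. If $d\ge0$, then $S_0(\omega)\ge S_0(\Delta)$ for $\omega\ge\Delta$, and we can take $a=\inf_{0<\nu\le\Delta}S_0(\nu)$ and $b=B$. Thus every waveform obeys
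\begin{equation}
\Gamma_z+\Gamma_\varphi\ge\Gamma_*.\label{front}
\end{equation}

According to Eq.~\eqref{fam1}, every point of the line $\Gamma_z+\Gamma_\varphi=\Gamma_*$ with $0\le\Gamma_\varphi\le\Gamma_z$ is approached by sweet spots. This segment is therefore the exact Pareto front in the region $\Gamma_\varphi\le\Gamma_z$. Its end point $\Gamma_\varphi=0$ gives the limit for the decay of Rabi oscillations:
\begin{equation}
\inf_f\Gamma_R=\frac14\Big[B\Delta^2+\inf_{0<\nu\le\Delta}S_0(\nu)\Big].\label{limit}
\end{equation}

The dielectric term in Eq.~\eqref{limit} cannot be suppressed at all. For the rest of the noise the best that a drive can do is to imitate an unbiased qubit with a splitting not larger than $\Delta$. In particular, for $S=A/|\omega|+B\omega^2$ the limit is $S(\Delta)/4$, the decoherence rate of the undriven qubit at zero bias. For this spectrum the opposite end of the segment, $\Gamma_z=\Gamma_\varphi=S(\Delta)/4$, is given by Eq.~\eqref{old} at $\epsilon=0$, $\Omega_R\to0$.

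We turn to the relaxation rate alone and drop the assumption of convexity. A lower bound follows from Eq.~\eqref{sumw}. For an upper bound, Eq.~\eqref{fam2} with $\kappa=1$ gives $\Gamma_z=S(\nu)/2$ for any $\nu\le\Delta$, and a static bias gives $\Gamma_z=\Delta^2S(\omega)/2\omega^2$ for any $\omega\ge\Delta$. Therefore
\begin{equation}
\frac12\inf_{\omega>0}\frac{\Delta^2S(\omega)}{\Delta^2+\omega^2}\ \le\ \inf_f\Gamma_z\ \le\ \frac12\inf_{\omega>0}\frac{\Delta^2S(\omega)}{\max(\Delta^2,\omega^2)}.\label{two}
\end{equation}
The two sides differ at most by a factor of two for every spectrum \eqref{class}.

The gap can be closed for $S=A/|\omega|+B\omega^2$ if the minimum of the spectrum, at $\nu_0=(A/2B)^{1/3}$, lies well below $\Delta$. Let us measure frequencies in units of $\nu_0$. From $2/|\omega|\ge4/(1+\omega^2)$ we get
\begin{equation}
\frac{2\Gamma_z}{B}\ge3-3\overline{\zeta^2}+D,\qquad D=\sum_k\frac{(\omega_k^2-1)^2}{\omega_k^2+1}|w_k|^2.\label{D}
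\end{equation}
We estimate $D$ in two ways. First, let $\tilde w$ be the convolution of $w$ with $e^{-|t|}$. Its coefficients are $2w_k/(1+\omega_k^2)$, and $|\dot{\tilde w}|\le2$. Hence
\[
D=\overline{|w-\tilde w|^2}+\overline{|\dot w-\dot{\tilde w}|^2},\qquad
\overline{\zeta^2|\dot w|^2}\le2D+8\overline{\zeta^2}.
\]
Second, completing the square in each Fourier component shows that
\[
D\ge\overline{2\,{\rm Re}(\psi^*w-\dot\psi^*\dot w)-|\psi|^2-|\dot\psi|^2}
\]
for any $\psi$ with the same frequencies as $w$. We choose $\psi=\zeta^2w/2$, for which $2\,{\rm Re}\,\psi^*w\ge|\psi|^2$. Using ${\rm Re}\,w^*\dot w=-\zeta\dot\zeta$, we find
\[
-2\,{\rm Re}\,\dot\psi^*\dot w=\zeta^2(2\dot\zeta^2-|\dot w|^2),\qquad
|\dot\psi|^2\le\zeta^2(\dot\zeta^2+|\dot w|^2/4).
\]
Since $\dot\zeta^2=\Delta^2-|\dot w|^2$, the two estimates combine into
\[
D\ge\Delta^2\overline{\zeta^2}-\frac94\overline{\zeta^2|\dot w|^2}\ge(\Delta^2-18)\overline{\zeta^2}-\frac92D.
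\]
For $\Delta\ge6$ this gives $D\ge3\overline{\zeta^2}$, and the bound \eqref{D} meets the right side of Eq.~\eqref{two}. In the original units,
\begin{equation}
\inf_f\Gamma_z=\frac12S(\nu_0)=\frac32\left(\frac{A^2B}{4}\right)^{1/3},\qquad\Delta\ge6\nu_0.\label{T1}
\end{equation}
This limit does not depend on $\Delta$, and it is approached by sweet spots.

\section{Rabi oscillations at a given driving power}

The waveforms of Sec.~III may contain strong pulses. Suppose now that $\epsilon\ne0$ and that the power does not exceed that of the sinusoid in Eq.~\eqref{old}:
\begin{equation}
\overline{f^2}\le2F^2.\label{power}
\end{equation}
The period and the peak value of $f$ remain arbitrary. We keep the notation $\Omega_R=F\Delta/\omega_0$ and put $c=\epsilon/\omega_0$, $s=\Delta/\omega_0$.

For $\gamma>0$ consider the periodic vector
\[
{\bf r}(t)=\gamma\int_0^\infty dt'\,e^{-\gamma t'}R(t){\bf n}(t-t'),\qquad|{\bf r}|\le1.
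\]
Its mean square measures the weight of the low frequencies:
\begin{equation}
\ell=\overline{|{\bf r}|^2}=\sum_k\left(\frac{\gamma^2|w_k|^2}{\gamma^2+\omega_k^2}+\frac{\gamma^2|\zeta_k|^2}{\gamma^2+\omega_k'^{\,2}}\right).\label{ell}
\end{equation}
It satisfies the auxiliary Bloch equation $\dot{\bf r}={\bf h}\times{\bf r}+\gamma(\hat{\bf z}-{\bf r})$. In the components $X=sr_x+cr_z$, $Y=r_y$, $Z=sr_z-cr_x$ this reads
\begin{align}
\dot X&=-sfY+\gamma(c-X),\nonumber\\
\dot Y&=-\omega_0Z+fr_x-\gamma Y,\\
\dot Z&=(\omega_0+cf)Y+\gamma(s-Z).\nonumber
\end{align}
The average of the first equation and the Schwarz inequality give
\[
\gamma^2(c-\overline X)^2\le2\Omega_R^2\,\overline{Y^2}.
\]
The average of $d(YZ)/dt$ also vanishes. Both $2|YZ|$ and $|cY^2+r_xZ|$ are at most $|{\bf r}|^2\le|{\bf r}|$, so that
\[
\overline{Y^2}-\overline{Z^2}=\frac1{\omega_0}\overline{2\gamma YZ-\gamma sY-f(cY^2+r_xZ)}\le\delta\sqrt\ell,\qquad\delta=\frac{2\gamma+\sqrt2F}{\omega_0}.
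\]
Inserting these estimates into $\ell=\overline{X^2}+2\overline{Y^2}-(\overline{Y^2}-\overline{Z^2})$ and minimizing over $\overline X$, we obtain
\begin{equation}
\ell\ge\overline X^{\,2}+\frac{\gamma^2}{\Omega_R^2}(c-\overline X)^2-\delta\sqrt\ell\ge\ell_0-\delta\sqrt\ell,\qquad\ell_0=\frac{c^2\gamma^2}{\gamma^2+\Omega_R^2}.
\end{equation}
Whether $\ell$ is larger or smaller than $\ell_0$, it follows that $\ell\ge\ell_0-\delta\sqrt{\ell_0}$.

Let $S=A|\omega|^{-\beta}$ with $0<\beta<2$, and choose $\gamma^2=(2/\beta-1)\Omega_R^2$. Since $|\omega|^\beta$ is concave in $\omega^2$,
\[
S(\omega)\ge S(\Omega_R)\frac{\gamma^2+\Omega_R^2}{\gamma^2+\omega^2}.
\]
Equations \eqref{rates} and \eqref{ell} then give $4\Gamma_R\ge c^2S(\Omega_R)\,\ell/\ell_0$. Thus every waveform restricted by Eq.~\eqref{power} obeys
\begin{equation}
\Gamma_R\ge\frac{\epsilon^2}{4\omega_0^2}S(\Omega_R)\left(1-K_\beta\frac{F}{|\epsilon|}\right),\qquad K_\beta=\sqrt{\frac8\beta}+\frac{2}{\sqrt{2-\beta}}.\label{weak}
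\end{equation}
For $1/f$ noise $K_1<5$. Additional noise can only increase the left side.

The prefactor in Eq.~\eqref{weak} is the low-frequency term of $\Gamma_R$ in Eq.~\eqref{old}. To check that it is attained by the full rates \eqref{rates}, take $f=-2F\cos(\omega_0-\xi)t$ with $|\xi|\le\Omega_R$, and let $F\to0$ at fixed $\epsilon$ and $\Delta$. By first-order perturbation theory over one period, the rotation vector of $R(\tau)$ has the components $\tau\xi$ along the static field and $\tau\Omega_R$ across it, up to $O(F^2)$. Hence $\zeta_0=c\xi/\sqrt{\xi^2+\Omega_R^2}+O(F)$. This continuous function of $\xi$ changes sign, and it vanishes at some $\xi=O(F^2)$. At that point one line of $w$ has frequency $\Omega_R[1+O(F)]$ in absolute value and weight $c^2+O(F)$. All other lines of nonzero weight have $|\omega|>\omega_0/2$ and give a bounded contribution. The ratio of the two sides of Eq.~\eqref{weak} therefore tends to one. No shaping of a weak drive improves on resonant Rabi oscillations at leading order.

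\section{Dissipative dynamics beyond weak coupling}

The rates \eqref{rates} are of lowest order in the coupling. For $1/f$ noise this is a real restriction, since effects quadratic in the slow noise can be just as large \cite{Makhlin}. We now treat classical noise without any perturbative assumption, and we allow $f(t)$ to be nonperiodic.

Suppose that $Q=Q_L+Q'$, where $Q_L$ is a centered Gaussian process with
\begin{equation}
M_L(t)=Ae^{-\Delta|t|},\qquad S_L(\omega)=\frac{2A\Delta}{\Delta^2+\omega^2},
\end{equation}
and $Q'$ is any independent process with locally integrable realizations. Gaussian noise with $S=A/|\omega|$ is of this form, because $A/|\omega|\ge S_L(\omega)$, with equality at $\omega=\Delta$. Here the spectrum is understood to level off below an arbitrarily small cutoff $\omega_{\rm ir}\le\Delta/2$ and to cross over to $\omega^{-2}$ above any $\omega_{\rm uv}\ge2\Delta$. These cutoffs preserve the inequality.

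The evolution operator $U$ over a time $t$ is compared with a fixed unitary $V$ by means of the process fidelity
\begin{equation}
{\cal F}=\frac14\langle|{\rm Tr}\,V^\dagger U|^2\rangle=\frac14\left(1+{\rm tr}\,O^T\Lambda\right).
\end{equation}
Here $O$ is the rotation corresponding to $V$, and $\Lambda$ is the noise average of the rotation corresponding to $U$. In the theory of Sec.~II the fidelity initially decreases at the rate $(\Gamma_z+\Gamma_\varphi)/2$, which is at least $A/4\Delta$ by Eq.~\eqref{front}.

Each realization of $Q'$ can be absorbed into $f$. A bound on ${\cal F}$ that holds for all $f$ and $V$ in the presence of $Q_L$ alone thus holds for the total noise, however strong $Q'$ may be. To average over $Q_L$ we use Price's formula \cite{Price}. For a functional $G$ of a centered Gaussian process with covariance $M_\lambda$, it states that
\begin{equation}
\frac{d}{d\lambda}\langle G\rangle=\frac12\iint dt_1dt_2\,\frac{\partial M_\lambda(t_1,t_2)}{\partial\lambda}\left\langle\frac{\delta^2G}{\delta Q(t_1)\delta Q(t_2)}\right\rangle.\label{price}
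\end{equation}
Every functional derivative of the rotation matrix is a product of rotations and of generators of unit norm, so its operator norm is at most one.

Put $x=At/\Delta$, pass to the interaction picture, and write $\Lambda=1+L$. We take $M_\lambda=\lambda M_L$ and note that $\frac12\iint M_L\le x$. Equation \eqref{price}, used once and then twice, shows that $\|L\|\le x$ and that $L$ differs from its term linear in $M_L$ by at most $x^2/2$. The trace of that term is $-I$, where
\[
I=\int_0^t\!\!\int_0^tdt_1dt_2\,M_L(t_1-t_2)\,{\bf n}(t_1)\cdot{\bf n}(t_2).
\]
Therefore
\[
{\rm tr}\,O^T\Lambda\le\frac12(3+{\rm tr}\,\Lambda^T\Lambda)=3+{\rm tr}\,L+\frac12{\rm tr}\,L^TL\le3-I+3x^2.
\]

The kernel $(\Delta/2)e^{-\Delta|t_1-t_2|}$ is the inverse of the operator $1-\Delta^{-2}\partial^2$ on the whole line. By the Schwarz inequality, for any test function ${\bf u}$,
\[
I\ge\frac{2A}{\Delta}\,\frac{\big(\int_0^t{\bf u}\cdot{\bf n}\,dt_1\big)^2}{\int_{-\infty}^\infty(|{\bf u}|^2+|\dot{\bf u}|^2/\Delta^2)\,dt_1}.
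\]
We take ${\bf u}={\bf n}$ on $[0,t]$ and let it decay continuously outside at the exponential rate $\Delta$. Since $|\dot{\bf n}|=\Delta$, the denominator is $2t+2/\Delta$. As a result,
\begin{equation}
1-{\cal F}\ge\frac x4\left(\frac{\Delta t}{1+\Delta t}-3x\right)\ge\frac14(x-g-3x^2),\qquad g=\frac A{\Delta^2}.\label{short}
\end{equation}

For longer times we divide $[0,t]$ into $N$ equal parts and remove the correlations between different parts. By Eq.~\eqref{price} this changes $\Lambda$ by at most $(N-1)\int_0^\infty t'M_L(t')dt'=(N-1)g$, and ${\cal F}$ by at most $\frac34(N-1)g$. The evolution is now a product of independent factors. By Eq.~\eqref{short} each factor has fidelity at most $1-E$ with respect to every unitary, where $4E=\max(0,\,x/N-g-3x^2/N^2)\le1/12$.

These errors accumulate according to a special case of the factorization law of Ref.~\cite{Konrad}, which can be checked directly. If the elements of $SU(2)$ are represented by unit four-vectors, the fidelity is a nonnegative quadratic form in $V$ with unit trace. Let $W_j$ and $p'_j$ be the eigenvectors and eigenvalues of this form for a factor $U'$. The fidelity of the product $U'U$ equals $\sum_jp'_jp_j$, where $p_j$ is the fidelity of $U$ with respect to $W_j^\dagger V$, and $\sum_jp_j=1$. If $p_j\le p$ and $p'_j\le p'$ with $p,p'\ge1/2$, the sum is largest for the distributions $(p,1-p,0,0)$ and $(p',1-p',0,0)$. Thus $2{\cal F}-1\le(2p-1)(2p'-1)$, and for $N$ factors $2{\cal F}-1\le e^{-2NE}$.

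We choose $N=\lceil x/\sqrt g\,\rceil$. Then $(N-1)g\le x\sqrt g$ and $2NE\ge x/2-2x\sqrt g-g/2$. The slope of $e^{-y}$ is at most one in magnitude for $y\ge0$, and we arrive at
\begin{equation}
{\cal F}(t)\le\frac12\left(1+e^{-At/2\Delta}\right)+2\sqrt g\,\frac{At}{\Delta}+\frac g4.\label{all}
\end{equation}

This inequality holds for every waveform and every target operation, and it does not contain the infrared cutoff. The parameter $g=S(\Delta)/\Delta$ is of the order of the inverse quality factor of the qubit. Up to corrections that vanish with $g$, the error grows initially at least at the rate $A/4\Delta$ predicted by Eq.~\eqref{front}. This coefficient cannot be increased, since the undriven unbiased qubit attains it in the weak-coupling limit at fixed cutoffs.

\section{Decoherence suppression in a strongly driven fluxonium qubit}

References \cite{Huang,Yang} use the Hamiltonian \eqref{H} with flux noise and dielectric loss at a finite temperature:
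\begin{equation}
S(\omega)=\frac A{|\omega|}+B\omega^2\coth\frac{|\omega|}{2T},\qquad\frac AB=\frac{64\pi^3\delta_f^2E_L^2E_C}{\tan\delta_C}.
\end{equation}
The parameters of Ref.~\cite{Yang} are $E_C/2\pi=1$ GHz, $E_L/2\pi=0.79$ GHz, $\delta_f=1.8\times10^{-6}$, $\tan\delta_C=1.1\times10^{-6}$ and $T=15$ mK. With $y=|\omega|/T$ they give
\[
\frac{S_0}{BT^2}=\frac{a_0}{y}+u(y),\qquad u(y)=\frac{2y^2}{e^y-1},\qquad0.119<a_0<0.120.
\]
This function is not convex, but Eq.~\eqref{parab} is still nearly sharp, because
\begin{equation}
a_0/y+u(y)+0.03y^2\ge0.90.\label{num}
\end{equation}

For $y\le1$, Eq.~\eqref{num} follows from $u\ge2y-y^2$ and from the positivity of $0.119-0.9y+2y^2-y^3$, whose minimum on $[0,1]$ is about $0.0018$. At $y=1,\,3,\,3.8,\,4.4,\,5,\,5.5$ the values of $u$ exceed $1.16,\,0.94,\,0.66,\,0.48,\,0.33,\,0.24$. Since $u$ has a single maximum, between neighboring points it is not less than the smaller end value. Adding $0.03y^2$ at the left end of each interval gives more than $0.90$. For $y\ge5.5$ the last term of Eq.~\eqref{num} alone is sufficient.

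Thus $S\ge B(0.90T^2+0.97\omega^2)$. At $\nu=0.27T$, on the other hand, $S_0<0.92BT^2$ and $S<0.99BT^2$. For $\Delta\ge0.3T$, Eqs.~\eqref{parab}, \eqref{fam2} and \eqref{two} now give
\begin{gather}
0.90T^2+0.97\Delta^2\le\frac4B\inf_f\Gamma_R\le0.92T^2+\Delta^2,\label{flux}\\
\min(0.90T^2,\,0.97\Delta^2)\le\frac2B\inf_f\Gamma_z\le\min(0.99T^2,\,\Delta^2).
\end{gather}
The bounds \eqref{flux} also hold for $(2/B)\inf_f(\Gamma_z+\Gamma_\varphi)$. The longest coherence time is thereby known to about 3\%, and the longest relaxation time to 10\%. For $\Delta\ge T$ the whole Pareto front is located to 10\%: whatever pair of rates a waveform produces, the family \eqref{fam2} contains a point at which neither rate is more than 10\% larger. At $\Delta=T$, for example, the best drive extends the coherence time of the undriven unbiased qubit by a factor of about $1.2$, and its relaxation time by a factor between $2.3$ and $2.6$.

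These limits can be compared with the numerical results of Ref.~\cite{Yang}. The relaxation time at zero bias is $430\ \mu$s there. For $\Delta\ge0.3T$ the left side of Eq.~\eqref{flux} exceeds $0.8S(\Delta)/B$, the ratio being smallest near $\Delta=T$. Hence every waveform has $\Gamma_z+\Gamma_\varphi\ge1.86\ {\rm ms}^{-1}$ and $\Gamma_R^{-1}<1.1$ ms. The three optimized sweet spots reported in that work have $(T_1,T_\phi)=(877,2036)$, $(711,3035)$ and $(553,7398)\ \mu$s. With the definitions used there, $\Gamma_z=1/T_1$ and $\Gamma_\varphi=2/T_\phi$, so that the sums of the rates are $2.12$, $2.07$ and $2.08\ {\rm ms}^{-1}$. The three points lie close to one line of constant $\Gamma_z+\Gamma_\varphi$. No enlargement of the search within this model can lower that line by much more than 10\%.

\section{Conclusions}

The damping rates of a qubit driven through its bias obey the sum rule \eqref{sum} for every waveform. For convex $S_0$ it leads to the exact limit \eqref{limit} on the decay of Rabi oscillations and to the exact Pareto front in the region $\Gamma_\varphi\le\Gamma_z$. The smallest relaxation rate is given by Eqs.~\eqref{two} and \eqref{T1}. At low power, Eq.~\eqref{weak} turns the low-frequency rate of Ref.~\cite{Smirnov}, derived for a sinusoid, into an asymptotically sharp bound for all waveforms. For classical $1/f$ noise the limit on the fidelity survives to all orders in the coupling, as shown by Eq.~\eqref{all}.

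The attainability of the limits has been proved for the two-level model with Bloch--Redfield rates. The waveforms involved may need short strong pulses, which in a real circuit are restricted by the higher levels. The exact front for $\Gamma_\varphi>\Gamma_z$ and the extension of Eq.~\eqref{all} to a quantum bath remain open.

\end{document}
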